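\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}

\title{Privately Solving Linear and Semidefinite Programs\\ with the Fewest Violated Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear program whose constraints are sensitive records can be solved under
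differential privacy if a few constraints may be violated. We determine how few,
up to logarithmic factors, for linear, semidefinite and block-diagonal programs
with a trace normalization, in terms of the dimensions, the width and the
accuracy. For an $n\times n$ semidefinite program of width $\rho$, solved to
error $\alpha$, the answer is $\min\{\sqrt n(\rho/\alpha)^{3/2},n^2\}/\epsilon$.
The previous width-based bound was $n(\rho/\alpha)^2/\epsilon$. Our optimal
solver runs in polynomial time, except in the high-accuracy range where the
answer is the number of variables divided by $\epsilon$.
\end{abstract}

\section{Introduction}

Linear and semidefinite programs are standard ways to make a decision that must
meet many requirements at once. Often each requirement comes from a person: a
client who must be served, or a training example that must be fit. A published
solution can then reveal who took part.

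Hsu, Roth, Roughgarden and Ullman~\cite{HRRU} began the systematic study of such
\emph{constraint private} programs. No private algorithm can satisfy every
constraint, even approximately. They showed that dense multiplicative weights,
given a private linear optimization oracle, satisfies all but $s$ constraints to
within $\alpha$. For fractional set cover of width $W$ they obtained
$s=\tO(W^2/(\alpha^2\epsilon))$, and they asked what can be done for
semidefinite programs (SDPs). Later work improved their bound and extended their
method to SDPs. However, no matching lower bounds were known in terms of the
width and the accuracy, and for SDPs the bound grew linearly with the matrix size.

In this paper we find the optimal $s$ for a class that contains both kinds of
program. The algorithm needs no private oracle, and it does not use
multiplicative weights.

\subsection{Our Results and Techniques}

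The variable $X$ is a real symmetric block-diagonal matrix with $N$ blocks of
size $n\times n$, where $Nn\ge2$. Thus $n=1$ is a linear program (LP) and $N=1$
is an ordinary SDP. Up to a factor of two, there are $d=Nn^2$ variables. We
consider
\begin{equation}\label{eq:prog}
  \text{find } X\in\cK=\{X\succeq0,\ \tr X=1\}
  \quad\text{s.t.}\quad \ip{C_i}{X}\ge1\ \text{ for each } i,
\end{equation}
where the private matrices satisfy $0\preceq C_i\preceq WI$ for a public
\emph{width} $W\ge2$. Constraint $i$ is \emph{$\alpha$-violated} if
$\ip{C_i}{X}<1-\alpha$. Covering programs have this form. So do programs over
$\cK$ with arbitrary signed constraints of width $\rho$ in the sense
of~\cite{HRRU}, which correspond to $W=2$ (Section~\ref{sec:apps}). Put
\begin{equation}\label{eq:star}
  \omega=\min\{W,Nn\},\quad \kappa=\frac{\sqrt\omega}{\alpha},\quad
  R=\min\Big\{\frac N{\alpha^2},\sqrt N\kappa,\kappa^2\Big\},\quad
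  s^*=\min\big\{\kappa\sqrt{nR},\,d\big\}.
\end{equation}
We show that the optimal number of $\alpha$-violated constraints under
$(\epsilon,\delta)$-differential privacy is $s^*/\epsilon$, up to logarithmic
factors.

\begin{enumerate}
\item \textbf{An efficient solver} (Theorems~\ref{thm:priv} and~\ref{thm:acc}).
A polynomial-time algorithm violates $\tO((\kappa\sqrt{nR}+\kappa^2)/\epsilon)$
constraints. This is $\tO(s^*/\epsilon)$ whenever $\kappa^2\le d$.
\item \textbf{High accuracy} (Remark~\ref{rem:exp}). If $\kappa^2>d$, then
$s^*=d$. The exponential mechanism attains this bound, but not in polynomial
time.
\item \textbf{A matching lower bound} (Theorem~\ref{thm:lb}). For all $N$, $n$,
$W$, and all $\alpha$ below an absolute constant, every private algorithm with
small $\delta$ must violate $\widetilde\Omega(s^*/\epsilon)$ constraints.
\end{enumerate}
Table~\ref{tbl} lists the main special cases.

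\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Program & Previous width-based bound & Optimal bound\\ \hline\hline
SDP of width $\rho$ & $n(\rho/\alpha)^2$ \cite{SXZ} &
  $\min\{\sqrt n\,(\rho/\alpha)^{3/2},\,n^2\}$\\ \hline
Covering SDP, $W\le n$ & $nW^2/\alpha^2$ \cite{SXZ} &
  $\min\{\sqrt n\,W^{3/4}/\alpha^{3/2},\,\sqrt{nW}/\alpha^2,\,n^2\}$\\ \hline
Covering LP & $W^2/\alpha^2$ \cite{HRRU}, $W^{3/2}/\alpha^2$ \cite{ENNV26} &
  $\min\{W/\alpha^2,\,N\}$\\ \hline
\end{tabular}
\caption{Violated constraints, omitting $1/\epsilon$ and logarithmic factors.}
\label{tbl}
\end{table}

Adding noise to a solution costs the square root of the number of released
parameters, so we release a thin factor $V$ and output $VV^\top$. Two obstacles
arise. First, noise in $V$ biases $VV^\top$, and the bias cannot be subtracted
without leaving the cone. We therefore solve a convex program for $X=Y+\Sigma$
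and use $\Sigma$ itself as the noise covariance. The bias is then part of the
solution. Our regularizer makes the optimality conditions bound exactly the
divergence that privacy requires.

Second, a random factor needs $1/\alpha^2$ columns. We first locate the large
directions of $Y$ privately and randomize only the others. For a single block
and $W=2$, this reduces the number of columns to $\tO(1/\alpha)$. The lower
bound shows that these columns are needed. Some random constraints force the
solution to be spread out, and others force it to estimate a regression matrix
with about $nR$ entries.

\subsection{Related Work}

Song, Xue and Zhang~\cite{SXZ} extended the method of~\cite{HRRU} to covering
programs over symmetric cones. Ene, Nguyen, Nguyen and Vladu~\cite{ENNV26}
sharpened it for positive LPs. For covering LPs, they obtain the bound in
Table~\ref{tbl} and also $\tO(N^{3/2}/(\alpha^{3.5}\epsilon))$.

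A second line of work privatizes rescaled perceptrons, with bounds that depend on
the dimension instead of the width. For exact LPs, the bound has fallen from
$\tO(d^9/\epsilon)$~\cite{KMMST} to $\tO(d^4/\epsilon)$~\cite{ENNV25} and then to
$\tO(d^2/\epsilon)$~\cite{ENNV26b}. Chu and Zhang~\cite{CZ} obtain
$\tO(d^{3/2}/\epsilon)$ for symmetric cones with additive slack, which is
$\tO(n^3/\epsilon)$ for SDPs. Their bound is better than our polynomial-time
bound when $\kappa^2>d^{3/2}$. They also prove an $\Omega(d/\epsilon)$ lower
bound for very small slack, and note that the exponential mechanism matches it.

Our proofs draw on several known ideas. Perturbing a regularized minimizer is the
method of~\cite{CMS}, and the privacy of samples from a data-dependent Gaussian
was exploited in~\cite{BBDS}. The power regularizer appears in~\cite{ALO}. Random
rank reduction for SDPs is studied in~\cite{SYZ}. Treating the large directions
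exactly and sampling the rest is the idea behind Hutch++~\cite{MMMW}, and a
private range finder appears in~\cite{HR}. The last step of our lower bound is a
fingerprinting argument~\cite{BUV,DSSUV}, in the form used for regression
in~\cite{CWZ}.

\section{Differential Privacy Preliminaries}

A program is a multiset of constraints. Two programs are \emph{neighbors} if one
is the other with a constraint added.

\begin{definition}[\cite{DMNS,HRRU}]
An algorithm $\cM$ is \emph{$(\epsilon,\delta)$-constraint private} if
$\Pr[\cM(D)\in S]\le e^\epsilon\Pr[\cM(D')\in S]+\delta$ for all neighbors $D,D'$,
feasible or not, and all events $S$.
\end{definition}

We take $\epsilon\le1$ and use three standard properties~\cite{DR}. Privacy
parameters add under adaptive composition. For programs differing in $\ell$
constraints, the definition holds with parameters
$(\ell\epsilon,\ell e^{\ell\epsilon}\delta)$. For $f$ with values in $[0,B]$,
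\begin{equation}\label{eq:dpexp}
  \E f(\cM(D))\le e^\epsilon\,\E f(\cM(D'))+\delta B .
\end{equation}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius
and nuclear norms, and $X_b$ for block $b$ of $X$. A \emph{Gaussian matrix} has
independent $\mathcal N(0,1)$ entries. The parameter $L$ will be a logarithm times
a sufficiently large absolute constant. Constants in $O(\cdot)$ do not depend on
that constant, so any positive power of $L$ absorbs them.

\begin{fact}\label{f:poly}
Let $f$ be a polynomial of degree at most two in independent Gaussians, with
standard deviation $v$.
(a) $\Pr[|f-\E f|>3vt]\le e^{-t}$ for $t\ge1$.
(b) $\Pr[f\le\E f-v/36]\ge c_*:=36^{-2}$.
(c) If $f\ge0$, then $v\le18\,\E f$.
\end{fact}
\begin{proof}
Hypercontractivity~\cite{Janson} bounds the $L^q$ norm of $f-\E f$ by $(q-1)v$ for
$q\ge2$. Markov's inequality gives (a). The case $q=4$ and H\"older's inequality
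give $\E|f-\E f|\ge v/9$. This implies (c), and (b) follows by applying the
Paley--Zygmund inequality to $(\E f-f)_+$.
\end{proof}

For a standard Gaussian vector $g$ and symmetric $A$, the variance of
$g^\top Ag+2u^\top g$ is $2\|A\|_F^2+4\|u\|^2$. We also use Gaussian concentration
for Lipschitz functions, and the following.

\begin{fact}\label{f:mat}
Let $G$ be an $a\times b$ Gaussian matrix and $B$ a fixed $b\times b$ matrix.
(a) $\|G\|\le\sqrt a+\sqrt b+\sqrt L$, except with probability $e^{-L/2}$~\cite{DS}.
(b) Except with probability $e^{-L}$, all unit vectors $u$ satisfy
$\|GBu\|\ge\sqrt a\,\|Bu\|-O(\sqrt L\,\|B\|_F)$.
\end{fact}
Part (b) is the matrix deviation inequality~\cite{LMPV} for the image of the unit
sphere under $B$, whose Gaussian width and radius are at most $\|B\|_F$.

The next lemma covers every release that our algorithm makes. By the
\emph{divergence} of two distributions we mean the sum of their two
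Kullback--Leibler divergences.

\begin{lemma}\label{lem:gauss}
Let $\Omega$ be a family of independent Gaussian matrices. For each value of
$\Omega$, let $P_\Omega,P'_\Omega$ be nondegenerate Gaussian distributions. Suppose
their divergence $\mathsf D$ is a polynomial of degree at most two in $\Omega$,
with mean at most $100\epsilon^2L^{-6}$. Then releasing $\Omega$ together with a
sample from $P_\Omega$, as opposed to $P'_\Omega$, satisfies the privacy inequality
with parameters $(\epsilon/L,2e^{-L})$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:poly}(a,c), $\mathsf D=O(\epsilon^2L^{-5})$ except with probability
$e^{-L}$. Fix such an $\Omega$. Change coordinates so that
$P_\Omega=\mathcal N(0,I)$ and $P'_\Omega=\mathcal N(\mu,\mathrm{diag}(1/a_j))$. Then
\[
  \mathsf D=\tfrac12\textstyle\sum_j\big[(a_j-1)^2/a_j+(1+a_j)\mu_j^2\big],
\]
and $\mathsf D\le1/4$ forces $a_j\le2$. Under $P_\Omega$, the log-likelihood ratio is
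a quadratic polynomial with mean at most $\mathsf D$ and variance
$\sum_j[(a_j-1)^2/2+a_j^2\mu_j^2]\le4\mathsf D$. Except with probability $e^{-L}$, it
is therefore at most $\mathsf D+6L\sqrt{\mathsf D}\le\epsilon/L$.
\end{proof}

\section{Constraint Private Programs}

We first record the two ranges of~\eqref{eq:star}. We have
$nR=\min\{Nn/\alpha^2,\sqrt d\,\kappa,n\kappa^2\}$, and the first and last terms are
at least $\kappa^2$. Hence
\begin{equation}\label{eq:ranges}
  \kappa^2\le nR\le d\ \text{ if }\kappa^2\le d,\qquad\qquad
  d\le nR\le\kappa^2\ \text{ if }\kappa^2\ge d .
\end{equation}
So $s^*=\kappa\sqrt{nR}\ge\kappa^2$ in the first range, and $s^*=d$ in the second.

\subsection{Solving Programs with Two Regularizers}

For $0<\tau\le1$, define the \emph{shortfall}
$h_\tau(X)=\sum_i(\tau-\ip{C_i}{X})_+$. Our solver repeatedly minimizes a
regularized shortfall. Each call has the following public inputs:
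\begin{itemize}
\item a set $J$ of blocks, to which all matrices are restricted; we write $\cK_J$
for the matrices of $\cK$ supported on $J$;
\item weights $\pi_b\ge1/(5|J|)$ for $b\in J$, summing to one; we write $\Pi$ for
the matrix with blocks $(\pi_b/n)I$;
\item a closed convex set $\cX\subseteq\cK_J$ containing $\Pi$, a threshold $\tau$,
and a number $\lambda>0$.
\end{itemize}
With $p=\lceil\ln(Nn)\rceil+1$, the \emph{regularized program} minimizes
\[
  \frac{h_\tau(Y+\Sigma)}{\lambda}-\frac p{p-1}\tr Y^{1-1/p}
  -\sum_{b\in J}\frac{\pi_b}n\log\det\Sigma_b
\]
over block-diagonal $Y\succeq0$ and $\Sigma\succ0$ with $X:=Y+\Sigma\in\cX$. The
objective is strictly convex and has compact sublevel sets, so the minimizer
exists and is unique.

\begin{lemma}\label{lem:opt}
The minimizer has the form $Y=Z^{-p}$, $\Sigma=\Pi Z^{-1}$ with $Z\succeq I$. Every
$X^\circ\in\cX$ satisfies
\begin{equation}\label{eq:foc}
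  h_\tau(X^\circ)-h_\tau(X)\ge\lambda\ip Z{X^\circ-X}.
\end{equation}
Moreover, $\ip ZX\le4$ and $h_\tau(X)\le h_\tau(X^\circ)+4\lambda$.
\end{lemma}
\begin{proof}
Suppose $Y_bv=0$ for a unit vector $v$. Moving $tvv^\top$ from $\Sigma_b$ to $Y_b$
gains at least $t^{1-1/p}$ and loses $O(t)$ as $t\to0$. So $Y\succ0$. We can then
move any small symmetric block-diagonal matrix between $Y$ and $\Sigma$, which
gives $Y^{-1/p}=\Pi\Sigma^{-1}=:Z$. Since $Y\preceq I$, we have $Z\succeq I$.

For small $t>0$ the pair $(Y+t(X^\circ-X),\Sigma)$ is feasible. Differentiating at
$t=0$ and using the convexity of $h_\tau$ gives~\eqref{eq:foc}. Finally,
$\ip ZX=\tr Y^{1-1/p}+\tr\Pi\le(Nn)^{1/p}+1\le4$, and $\ip Z{X^\circ}\ge0$.
\end{proof}

The solution is also stable, in a norm weighted by $Z$. Put
$\Delta=5p\sqrt\omega/\lambda$.

\begin{lemma}\label{lem:stab}
Let $(Y,\Sigma,Z)$ and $(Y',\Sigma',Z')$ come from neighboring programs with the
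same public inputs. Put $\Gamma_Y=\ip{Z'-Z}{Y-Y'}$ and
$\Gamma_\Sigma=\ip{Z'-Z}{\Sigma-\Sigma'}$. Then
\begin{equation}\label{eq:weighted}
  \|Z^{1/2}(Y^{1/2}-Y'^{1/2})\|_F^2\le p\,\Gamma_Y,\qquad
  \|Z^{1/2}(\Sigma^{1/2}-\Sigma'^{1/2})\|_F^2\le\Gamma_\Sigma ,
\end{equation}
and the same holds with $Z'^{1/2}$ in place of $Z^{1/2}$. Moreover,
$p(\Gamma_Y+\Gamma_\Sigma)\le\Delta^2$.
\end{lemma}
\begin{proof}
For $k\ge1$ and $0<x\le y$, put $e=x^{-k/2}-y^{-k/2}$. Then
$e\le kx^{-k/2}(y-x)/y$ and $x^{-k/2}e\le x^{-k}-y^{-k}$. So, for all $x,y>0$,
\begin{equation}\label{eq:scalar}
  \max\{x,y\}\,(x^{-k/2}-y^{-k/2})^2\le k\,(y-x)(x^{-k}-y^{-k}).
\end{equation}
In one block, let $(x_j,u_j)$ and $(y_l,v_l)$ be the eigenpairs of $Z$ and $Z'$. For
any function $f$, we have
$u_j^\top(f(Z)-f(Z'))v_l=(f(x_j)-f(y_l))\,u_j^\top v_l$. Summing~\eqref{eq:scalar}
over pairs with weights $(u_j^\top v_l)^2$, for $k=p$ and for $k=1$,
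proves~\eqref{eq:weighted} and its analogue for $Z'$.

Say the primed program has the extra constraint $C$. Put $x=\ip CX$,
$x'=\ip C{X'}$ and $\Gamma=\Gamma_Y+\Gamma_\Sigma\ge0$. Apply~\eqref{eq:foc} to each
program at the other's solution, and add. The common constraints cancel, leaving
\[
  \lambda\Gamma\le(\tau-x)_+-(\tau-x')_+ .
\]
If $x\ge\tau$, then $\Gamma=0$. Otherwise $x<1$, and the right side equals
$\min\{x',\tau\}-x\le2|\sqrt{x'}-\sqrt x|$. Let $F=[\,Y^{1/2},\Sigma^{1/2}\,]$, so that
$\sqrt x=\|C^{1/2}F\|_F$, and define $F'$ likewise. By~\eqref{eq:weighted},
\[
  |\sqrt{x'}-\sqrt x|\le\|C^{1/2}(F-F')\|_F\le\|C^{1/2}Z^{-1/2}\|\sqrt{p\Gamma}.
\]
The quantity $\|C^{1/2}Z^{-1/2}\|^2$ is at most $W$, because $Z\succeq I$. It is also at
most $\ip C{Z^{-1}}\le5Nn\ip C\Sigma\le5Nn$. Hence
$\lambda\Gamma\le2\sqrt{5\omega p\Gamma}$, which gives $p\Gamma\le\Delta^2$.
\end{proof}

\subsection{Achieving Constraint Privacy}

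Let $m$ be a public bound on the number of constraints, and let $\beta$ be the
failure probability. The bound $m$ is needed only for accuracy. For a large
absolute constant $c$, set
\begin{gather*}
  L=c\ln\frac{mNn}{\beta\delta},\qquad \eta=\frac\alpha L,\qquad
  \bar R=L^7\Big(R+\frac{\kappa^2}n\Big),\qquad \sigma=\frac1{\sqrt{n\bar R}},\\
  \lambda=\frac{L^4\sqrt{\omega n\bar R}}\epsilon,\qquad
  \zeta=\frac1{L^4\kappa^2},\qquad N'=\min\{N,L^5\kappa^2\}.
\end{gather*}
Let $T=\lceil\log_2(10N/\beta)\rceil$ if $N>\kappa^2$, and $T=0$ otherwise. Then
$T+3\le L/2$. Also $\bar R\ge L^2N'$, since $R\ge\min\{N,\kappa^2\}$.

To \emph{measure the blocks} is to solve the regularized program with uniform
$\pi$ and $\cX=\cK_J$, and to release $y_b=\sqrt{\tr X_b}+\mathcal N(0,\sigma^2)$ for
each $b\in J$. All noise below is drawn independently.

\medskip\noindent\textbf{Algorithm 1 (constraint private solver).}
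Start with $J=\{1,\dots,N\}$ and $\tau=1$.
\begin{enumerate}
\item \emph{Drop light blocks.} Repeat $T$ times: measure the blocks, call $b$
\emph{heavy} if $y_b\ge2\sqrt\zeta$, remove each other block from $J$ with
probability $1/2$, and decrease $\tau$ by $\eta$.
\item \emph{Allocate columns.} Measure the blocks once more, and set
\[
  \pi_b=\frac{y_b^2+1/|J|}{1+\sum_{j\in J}y_j^2},\qquad
  r_b=\lceil\bar R\pi_b\rceil,\qquad
  \cX=\{X\in\cK_J:\tr X_b\le10\pi_b\text{ for all }b\}.
\]
Solve the regularized program for this $\pi$ and $\cX$. Keep its solution
$(Y,\Sigma)$ secret.
\item \emph{Find the large directions.} For $b\in J$, draw $n\times r_b$ Gaussian
matrices $\Omega_b,G_b$. Release $\Omega_b$ and
\[
  Q_b=Y_b^{1/2}\Omega_b/\sqrt{r_b}+\sigma G_b .
\]
Let $U_b$ be an orthonormal basis of the column space of $Q_b$, and let
$P_b=I-U_bU_b^\top$.
\item \emph{Round.} Draw an $n\times r_b$ Gaussian matrix $\Omega_b'$. Let
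$S_b=[\,U_b,\ P_b\Omega_b'/\sqrt{r_b}\,]$, and let $r_b'$ be its number of columns.
Draw an $n\times r_b'$ Gaussian matrix $G_b'$. Release $\Omega_b'$ and
\[
  V_b=Y_b^{1/2}S_b+\Sigma_b^{1/2}G_b'/\sqrt{r_b'} .
\]
Output $\widetilde X/\tr\widetilde X$, where $\widetilde X$ has blocks $V_bV_b^\top$ on $J$
and is zero elsewhere.
\end{enumerate}
The algorithm aborts, and outputs $I/(Nn)$, if $J$ becomes empty, if $|J|>N'$ after
Step~1, or if $\sum_jy_j^2>4$ in Step~2.

\medskip
If it does not abort, then $\pi_b\ge1/(5|J|)$ and $\bar R\pi_b\ge1$. Consequently,
\begin{equation}\label{eq:cols}
  \bar R/(5N')\le\bar R\pi_b\le r_b\le r_b'\le2r_b\le4\bar R\pi_b,
  \qquad\qquad \E_{\Omega_b'}\,S_bS_b^\top=I .
\end{equation}

\begin{theorem}\label{thm:priv}
Algorithm 1 is $(\epsilon,\delta)$-constraint private.
\end{theorem}
\begin{proof}
There are $T+3\le L$ releases. Fix two neighbors and the outcomes of all earlier
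releases and coins. The public inputs to the regularized program are then the
same for both neighbors. We show that the next release has expected divergence at
most $4n\bar R\Delta^2\le100\epsilon^2L^{-6}$. Lemma~\ref{lem:gauss} and composition
then finish the proof.

Since $Z\succeq I$, Lemma~\ref{lem:stab} gives $\|F-F'\|_F\le\Delta$ for
$F=[\,Y^{1/2},\Sigma^{1/2}\,]$. As $\sqrt{\tr X_b}=\|F_b\|_F$, measuring the blocks has
divergence at most $\Delta^2/\sigma^2=n\bar R\Delta^2$.

Write $E_b=Y_b^{1/2}-Y_b'^{1/2}$. Step~3 has divergence
$\sum_b\|E_b\Omega_b\|_F^2/(r_b\sigma^2)$, whose mean is at most $n\bar R\Delta^2$.

In Step~4, given $S_b$, the columns of $V_b$ are independent Gaussians with inverse
covariance $(nr_b'/\pi_b)Z_b$. The divergence is therefore
\[
  \sum_b\frac{nr_b'}{2\pi_b}\Big(\|Z_b^{1/2}E_bS_b\|_F^2+\|Z_b'^{1/2}E_bS_b\|_F^2
  +\ip{Z_b'-Z_b}{\Sigma_b-\Sigma_b'}\Big).
\]
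Every term is nonnegative. By~\eqref{eq:cols} and Lemma~\ref{lem:stab}, the mean is
at most $2n\bar R(2p\Gamma_Y+\Gamma_\Sigma)\le4n\bar R\Delta^2$.
\end{proof}

\begin{remark}[Running time]
We work in the real-arithmetic model with Gaussian samples. Both regularizers are
strongly convex on the feasible set, with inverse-polynomial modulus. The point
$(\Pi/2,\Pi/2)$ lies in its relative interior, with inverse-polynomial margin. So
the ellipsoid method finds $(Y,\Sigma)$ to within $\nu$ in time polynomial in the
input size and $\log(1/\nu)$. Taking $X^\circ=\Pi$ in~\eqref{eq:foc} gives
$\ip Z\Pi\le4+m/\lambda$, so the eigenvalues of $\Sigma$ are at least
inverse-polynomial. Polynomially many bits of precision therefore change each
release by at most $e^{-L}$ in total variation, which our analysis tolerates. The
running time is polynomial in the input size, $1/\alpha$ and $L$.
\end{remark}

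\subsection{Bounding the Violations}

Call $\widetilde X\succeq0$ a \emph{copy} of $X\in\cK$ if
\[
  |\ip C{\widetilde X}-\ip CX|\le\frac\eta4\,(1+\ip CX)
  \qquad\text{for all }C\in\{I,C_1,C_2,\dots\}.
\]

\begin{lemma}\label{lem:copy}
If $\widetilde X$ is a copy of $X$, then
$h_{\tau-\eta}(\widetilde X/\tr\widetilde X)\le h_\tau(X)$.
\end{lemma}
\begin{proof}
Put $x=\ip{C_i}X$. We have $\ip{C_i}{\widetilde X}\ge\min\{x,1\}-\eta/2$ and
$0<\tr\widetilde X\le1+\eta/2$. So the normalized value is at least $\min\{x,1\}-\eta$.
Since $\tau\le1$, the claim holds term by term.
\end{proof}

\begin{theorem}\label{thm:acc}
Consider a program with at most $m$ constraints, and let
$h^*=\min_{X\in\cK}h_1(X)$, which is zero if the program is feasible. With
probability at least $1-\beta$, the output of Algorithm 1 $\alpha$-violates at most
\[
  \frac{2h^*}\alpha+\frac{L^9\,(\kappa\sqrt{nR}+\kappa^2)}\epsilon
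\]
constraints.
\end{theorem}
\begin{proof}
We use $O(L(m+N))$ events that each fail with probability at most $2e^{-L/2}$, and
one that fails with probability at most $\beta/10$. All of them hold with
probability at least $1-\beta$. In particular, every noise term in a measurement is
at most $\sigma\sqrt L\le\min\{\sqrt\zeta,1/\sqrt{N'}\}$ in absolute value.

\emph{Step 1.} This step runs only if $N>\kappa^2$, which forces $\omega=W$. Let $X$
be the solution in some round. Heavy blocks have trace at least $\zeta$, so there
are at most $1/\zeta$ of them. The other blocks have trace at most $9\zeta$. Form
$X^\circ$ by keeping the heavy blocks of $X$, doubling the other surviving blocks,
and deleting the rest.

Let $0\preceq C\preceq WI$ and $x=\ip CX$. Then $\ip C{X^\circ}-x$ is a sum of terms
$\ip{C_b}{X_b}$ with independent random signs, and their squares sum to at most
$9W\zeta x=9\alpha^2x/L^4$. By Hoeffding's inequality, $X^\circ$ is a copy of $X$. In
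particular, $J$ stays nonempty. By Lemmas~\ref{lem:opt} and~\ref{lem:copy}, each
round increases $\min_{\cK_J}h_\tau$ by at most $4\lambda$.

Except with probability $N2^{-T}\le\beta/10$, every block that survives all $T$ rounds
was heavy in at least one of them. So $|J|\le T/\zeta$, and hence $|J|\le N'$.

\emph{Step 2.} The measured solution $X$ has
$\sum_by_b^2\le(1+1)^2=4$ and $\tr X_b\le2y_b^2+2/|J|\le10\pi_b$. So the algorithm does
not abort, and the measured solution lies in $\cX$. From now on $X=Y+\Sigma$ is the
final solution. Two more uses of Lemma~\ref{lem:opt} give
\begin{equation}\label{eq:short}
  h_\tau(X)\le h^*+4\lambda(T+2).
\end{equation}

\emph{Step 3.} We claim that
\begin{equation}\label{eq:resid}
  \|Y_b^{1/2}P_b\|^2=O(L/\bar R).
\end{equation}
If $r_b\ge n$, then $P_b=0$ almost surely. Otherwise, let $u$ be a unit vector in the
range of $P_b$. Since $Q_b^\top u=0$, we have
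$\|\Omega_b^\top Y_b^{1/2}u\|\le\sigma\sqrt{r_b}\,\|G_b\|$. Fact~\ref{f:mat} then gives
\[
  \|Y_b^{1/2}u\|\le\sigma(2\sqrt n+\sqrt L)+O\Big(\sqrt{L\tr Y_b/r_b}\Big).
\]
As $\tr Y_b\le10\pi_b$ and $r_b\ge\bar R\pi_b$, this proves~\eqref{eq:resid}.

\emph{Step 4.} We show that $\widetilde X$ is a copy of $X$. Fix $0\preceq C\preceq WI$,
put $x=\ip CX$, and define
\[
  a_1=\max_b\frac{\|C_b^{1/2}Y_b^{1/2}P_b\|^2}{r_b},\qquad
  a_2=\max_b\frac{\|C_b^{1/2}\Sigma_b^{1/2}\|^2}{r_b}.
\]
Both are $O(\alpha^2L^{-7}(1+x))$. To see this, suppose first that
$\bar R\ge L^7N/\alpha^2$. The numerators are at most $x$, and
$r_b\ge\bar R/(5N)$, so the claim follows. Otherwise, both $\kappa^2/n$ and $R$ are
less than $N/\alpha^2$. This means that $\omega=W$ and
$R^2=\kappa^2\min\{N,\kappa^2\}$. By~\eqref{eq:cols}, \eqref{eq:resid} and
$\Sigma\preceq\Pi$,
\[
  a_1=O\Big(\frac{WLN'}{\bar R^2}\Big)=O(\alpha^2L^{-8}),\qquad
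  a_2\le\frac W{n\bar R}\le\alpha^2L^{-7}.
\]

Let $\widetilde Y$ have blocks $Y_b^{1/2}S_bS_b^\top Y_b^{1/2}$. As a quadratic polynomial
in the $\Omega_b'$, the value $\ip C{\widetilde Y}$ has mean $\ip CY$ and variance
\[
  \sum_b\frac2{r_b}\|P_bY_b^{1/2}C_bY_b^{1/2}P_b\|_F^2\le2a_1x .
\]
By Fact~\ref{f:poly}(a), it is within $\eta(1+x)/8$ of its mean. Now fix the
$\Omega_b'$. As a quadratic polynomial in the $G_b'$, the value $\ip C{\widetilde X}$ has
mean $\ip C{\widetilde Y+\Sigma}$ and variance
\[
  \sum_b\frac{4\|\Sigma_b^{1/2}C_bY_b^{1/2}S_b\|_F^2
  +2\|\Sigma_b^{1/2}C_b\Sigma_b^{1/2}\|_F^2}{r_b'}
  \le a_2\big(4\ip C{\widetilde Y}+2x\big).
\]
So it too is within $\eta(1+x)/8$ of its mean, and $\widetilde X$ is a copy of $X$.

By Lemma~\ref{lem:copy} and~\eqref{eq:short}, the output has shortfall at most
$h^*+2\lambda L$ at the threshold $1-(T+1)\eta\ge1-\alpha/2$. Each $\alpha$-violated
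constraint contributes at least $\alpha/2$ to this shortfall. Finally,
$4\lambda L/\alpha=4L^{8.5}\kappa\sqrt{nR+\kappa^2}/\epsilon$.
\end{proof}

\begin{remark}[High accuracy]\label{rem:exp}
The set $\cK$ has an operator-norm net of radius $\alpha/(Nn)$ and size at most
$(3Nn/\alpha)^d$. If $X$ is feasible, a net point nearest to
$(1-\alpha)X+\alpha I/(Nn)$ dominates $(1-\alpha)X$, so it $\alpha$-violates nothing.
Run the exponential mechanism~\cite{MT} on the net, scoring each point by its
number of $\alpha$-violations. With probability $1-\beta$, the output violates
$O((d\log(Nn/\alpha)+\log(1/\beta))/\epsilon)$ constraints. Together with
Theorem~\ref{thm:acc} and~\eqref{eq:ranges}, this gives $\tO(s^*/\epsilon)$ in every
range.
\end{remark}

\subsection{Private Set Cover and Semidefinite Programs}\label{sec:apps}

We now derive the entries of Table~\ref{tbl}. As in~\cite{HRRU,SXZ}, the optimal
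objective value $\OPT$ is public.

\paragraph{Signed constraints.} Suppose the constraints are $\ip{A_i}X\le b_i$, with
$|\ip{A_i}X-b_i|\le\rho$ on $\cK$. Put $C_i=I-(A_i-b_iI)/\rho$. This gives a program of
the form~\eqref{eq:prog} with $W=2$ and accuracy $\alpha/\rho$, and every program with
$W=2$ arises in this way. So $\kappa=\sqrt2\rho/\alpha$, and up to constants
\[
  s^*=\min\{d^{1/4}(\rho/\alpha)^{3/2},\ \sqrt n\,(\rho/\alpha)^2,\ d\}.
\]
For $N=1$, this is the first row of the table.

\paragraph{Covering SDPs.} To minimize $\tr X$ subject to $\ip{A_i}X\ge1$, where
$0\preceq A_i\preceq I$, put $C_i=\OPT\cdot A_i$. Then $W=\max\{2,\OPT\}$ and
$R=\min\{\alpha^{-2},\kappa\}$. For constant $\alpha$ and $\OPT\le n$, we violate
$\tO(\sqrt{n\OPT}/\epsilon)$ constraints, compared with $\tO(n\OPT^2/\epsilon)$
in~\cite{SXZ}.

\paragraph{Fractional set cover.} With $N$ sets of costs $c_j$, use the variables
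$c_jx_j/\OPT$. Then $n=1$ and $W=\max\{2,\OPT/c_{\min}\}$. Algorithm 1 leaves
$\tO(\min\{W,N\}/(\alpha^2\epsilon))$ people covered to less than $1-\alpha$.

\section{Lower Bounds}

We now show that $s^*/\epsilon$ violations are necessary. In this section
$L=c\ln(Nn)$ for a large absolute constant $c$.

\begin{theorem}\label{thm:lb}
There is an absolute constant $c_0>0$ with the following property. Let
$\alpha\le c_0$, $\epsilon\le1$ and $\delta\le c_0\epsilon/d$. Suppose $\cM$ is
$(\epsilon,\delta)$-constraint private. Suppose also that, on every feasible program
with at most $12d^2/\epsilon$ constraints, its output in $\cK$ $\alpha$-violates at most
$s$ constraints with probability at least $1-c_0$. Then
$s=\Omega(s^*/(\epsilon L^{10}))$.
\end{theorem}

We first build a gadget that is hard when $\epsilon=1$, and then combine many
gadgets.

\subsection{The Gadget Program}

Let $\alpha\le10^{-4}$. The gadget has $k\le N$ blocks, width $w$, and an integer
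parameter $r\ge1$. We assume that
\begin{equation}\label{eq:gadget}
  2\le w\le n,\qquad 2r\le n,\qquad kr\le\frac1{\alpha^2},\qquad
  kr^2\le\frac w{\alpha^2}=O(nkr).
\end{equation}
Put $s_0=\sqrt{wnkr}/\alpha$, so that $s_0=O(nkr)$. Let $v_\pm=(e_1\pm e_2)/\sqrt2$.

\begin{proposition}\label{prop:gadget}
There are an absolute constant $c_1>0$, an integer $M$ with
$s_0/L^{10}\le M\le\max\{1,s_0/L^5\}$, and a random program of width $w$ with at most
$2M$ constraints, such that the following hold.
\begin{enumerate}
\item The program is feasible, except with probability $e^{-L/3}$. If $n=2$, each
block of the feasible point is a multiple of $v_+v_+^\top$ or of $v_-v_-^\top$.
\item Every $(1,c_1/d)$-constraint private algorithm whose output is positive
semidefinite with trace one $\alpha$-violates at least $c_1M$ constraints in
expectation.
\end{enumerate}
\end{proposition}

If $s_0<L^{10}$, take $M=1$ and a single constraint, chosen uniformly from
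$v_+v_+^\top$ and $v_-v_-^\top$ in the first block. The output on the empty program
violates at least one of the two. By privacy, the true constraint is violated with
probability at least $(1/2-c_1)/e$.

So assume $s_0\ge L^{10}$, which gives $nkr\ge L^9$. Put
\[
  M=\Big\lfloor\frac{s_0}{L^5}\Big\rfloor,\qquad n'=n-r,\qquad
  \gamma=\frac{10\alpha}{\sqrt{n'}},\qquad
  t=\Big\lceil\frac{L^4n}w\Big\rceil,\qquad
  t'=\Big\lceil\frac{L^3}{\alpha^2kr}\Big\rceil .
\]
By~\eqref{eq:gadget}, $tkr\ge L^3/\alpha^2$ and $t'\ge L^3r/w$.

Split each block into its first $r$ and last $n'$ coordinates. Let
$X_{11},X_{12},X_{22}$ be the corresponding parts of $X$, each taken over all blocks.
The secret $\Theta$ is block-diagonal, with $k$ blocks of size $r\times n'$ and
independent $\mathcal N(0,\gamma^2)$ entries. Given $\Theta$, draw $M$ independent
constraints of each of two types.

\begin{itemize}
\item \emph{Signal constraints.} For each block, draw Gaussian matrices $H_b$ of size
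$t\times r$ and $G_b$ of size $t\times n'$. Let $A_b=[\,H_b,\ H_b\Theta_b+G_b\,]$ and
$C_b=A_b^\top A_b/(t(1+3\alpha))$. For fixed $X$ of trace one and fixed $\Theta$, the value
$f(X)=(1+3\alpha)\ip CX$ has mean
\begin{equation}\label{eq:mean}
  1+2\ip\Theta{X_{12}}+\ip{\Theta^\top\Theta}{X_{22}} .
\end{equation}
\item \emph{Spreading constraints.} For each block, draw a $t'\times r$ Gaussian matrix
$H_b$, and let $C_b=\mathrm{diag}(H_b^\top H_b/t',\,I_{n'})/(1-\alpha)$. The value
$f'(X)=(1-\alpha)\ip CX$ has mean $1$ and variance $2\|X_{11}\|_F^2/t'$.
\end{itemize}
Any constraint with $\|C\|>w$ is replaced by $I$.

\begin{proof}[Proof of Proposition~\ref{prop:gadget}, part 1]
Each event below fails with probability at most $2e^{-L/2}$, and there are
polynomially many in $d$.

By Fact~\ref{f:mat}(a), $\|\Theta\|\le10\alpha(2+\sqrt{L/n'})$. If $n<L$, then
$\alpha^2\le1/(kr)\le L^{-8}$. If $n\ge L$, then $L/n'\le2$. In both cases,
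\begin{equation}\label{eq:theta}
  \|\Theta\|^2\le\alpha/2\qquad\text{and}\qquad\|\Theta\|\le30\alpha\sqrt L .
\end{equation}
The same fact shows that constraints of both types have norm at most
$1.1(1+2\sqrt{w/L})^2\le w$. So no constraint is replaced.

Let $O_b$ be the polar factor of $\Theta_b$, so that $O_bO_b^\top=I$ and
$\ip{\Theta_b}{O_b}=\|\Theta_b\|_1$. Define $X^*_b=[\,I,O_b\,]^\top[\,I,O_b\,]/(2kr)$. Then
$X^*$ has trace one and $\|X^*\|_F^2=1/(kr)$. If $n=2$, then $O_b=\pm1$, so $X^*$ has
the stated form.

We have $\E\|\Theta_b\|_F^2=rn'\gamma^2$ and
$\E\tr(\Theta_b\Theta_b^\top)^2\le3rn'^2\gamma^4$. H\"older's inequality then gives
$\E\|\Theta_b\|_1\ge r\gamma\sqrt{n'/3}$. The nuclear norm of $\Theta$ is
$\sqrt{kr}$-Lipschitz in the Frobenius norm, and $nkr\ge L^9$. So Gaussian
concentration gives
\[
  2\ip\Theta{X^*_{12}}=\|\Theta\|_1/(kr)\ge5\alpha .
\]
Given $\Theta$, the variances of $f(X^*)$ and $f'(X^*)$ are $O(1/(tkr))$ and
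$O(1/(t'kr))$. Both are $O(\alpha^2/L^3)$. By Fact~\ref{f:poly}(a), every signal
constraint has $f(X^*)\ge1+3\alpha$, and every spreading constraint has
$f'(X^*)\ge1-\alpha$. So $X^*$ is feasible.
\end{proof}

\subsection{Tracing the Gadget}

We show that an accurate solution reveals a direction correlated with $\Theta$. The
next lemma limits such correlations. Let $(H_i,G_i)$ be the block-diagonal matrices
behind the $i$th signal constraint.

\begin{lemma}\label{lem:trace}
Let $u$ have the shape of $\Theta$, with $\|u\|_F\le1$. Suppose $u$ is computed by a
$(1,1/d)$-private algorithm from at most $M$ signal constraints and from independent
randomness. Then $\E|\ip u\Theta|\le\gamma+6\gamma^2M\sqrt t$.
\end{lemma}
\begin{proof}
Let $u'$ be the output when constraint $i$ is left out. It is independent of
$(H_i,G_i)$, so $\E\ip{u'}{H_i^\top G_i}^2=\E\|H_iu'\|_F^2\le t$. Also
$\E\|H_i^\top G_i\|_F^2\le td$ and $\E\|H_i\|_F^2\le td$. Apply~\eqref{eq:dpexp} for each
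value of the data, and then average. This gives
\[
  \E|\ip u{H_i^\top G_i}|\le4\sqrt t,\qquad \E\|H_iu\|_F^2\le4t .
\]
Put $\xi=\Theta-\gamma^2\sum_iH_i^\top G_i$. Given all the $H_i$, the matrix $\xi$ and the
responses $H_i\Theta+G_i$ are jointly Gaussian and uncorrelated. Hence $\xi$ is
conditionally independent of $u$, and
\[
  \E\ip u\xi^2=\E\Big[\gamma^2\|u\|_F^2+\gamma^4\sum_i\|H_iu\|_F^2\Big]
  \le\gamma^2+4\gamma^4Mt .
\]
Therefore $\E|\ip u\Theta|\le4\gamma^2M\sqrt t+\gamma+2\gamma^2\sqrt{Mt}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}, part 2]
Suppose the expected number of violations is below $c_1M$. By symmetry, each single
constraint is violated with probability below $c_1$.

Let $X$ be the output when one constraint of each type is withheld. By group
privacy, $X$ violates each withheld constraint with probability $O(c_1)$. Up to an
additive $e^{-L/3}$, the same holds for the constraints before any replacement by
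$I$. Choose $c_1$ so that these probabilities are at most $c_*/10$.

Condition on $X$ and $\Theta$, and apply Fact~\ref{f:poly}(b) to the withheld
constraints. The signal constraint is violated if $f(X)<1+\alpha$. This has
probability at least $c_*$ whenever~\eqref{eq:mean} is below $1+\alpha$. The spreading
constraint is violated if $f'(X)<1-2\alpha$. This has probability at least $c_*$
whenever $2\|X_{11}\|_F^2/t'>(72\alpha)^2$. So each of these two conditions on
$(X,\Theta)$ has probability at most $1/10$. With probability at least $1/2$, neither
occurs and~\eqref{eq:theta} holds. In that case,
\begin{equation}\label{eq:good}
  \ip\Theta{X_{12}}\ge\alpha/4\qquad\text{and}\qquad\|X_{11}\|_F^2=O(L^3/(kr)).
\end{equation}

Let $\theta=L^5/(kr)$. Let $P$ project onto the eigenvectors of $X_{11}$ with
eigenvalue at most $\theta$, and put $u=PX_{12}/\sqrt\theta$. Factor
$X_{jl}=F_jF_l^\top$ for $j,l\in\{1,2\}$. Then $\|PF_1\|^2\le\theta$ and $\|F_2\|_F\le1$, so
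$\|u\|_F\le1$ always. Moreover,
$\|(I-P)F_1\|_F^2=\tr((I-P)X_{11})\le\|X_{11}\|_F^2/\theta$. Under~\eqref{eq:theta}
and~\eqref{eq:good}, it follows that
\[
  |\ip\Theta{(I-P)X_{12}}|\le\|\Theta\|\,\|(I-P)F_1\|_F\,\|F_2\|_F
  =O(\alpha L^{-1/2})\le\alpha/8 .
\]
So $\ip u\Theta\ge\alpha\sqrt{kr}/(8L^{5/2})$ with probability at least $1/2$.

The spreading constraints are independent of $\Theta$ and of the signal constraints,
so Lemma~\ref{lem:trace} applies. It gives
\[
  \frac{\alpha\sqrt{kr}}{16L^{5/2}}\le\gamma+6\gamma^2M\sqrt t .
\]
Since $nkr\ge L^9$, the term $\gamma$ is at most half of the left side. Using
$\gamma^2\le200\alpha^2/n$ and $t\le2L^4n/w$, we obtain $M=\Omega(s_0/L^{9/2})$. This
contradicts $M\le s_0/L^5$.
\end{proof}

\subsection{Combining Gadgets}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We begin with three reductions.

First, suppose $n=1$. Pair up the coordinates, and identify a pair $(x_+,x_-)$ with
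the $2\times2$ block $x_+v_+v_+^\top+x_-v_-v_-^\top$. A constraint block $C_b$ becomes the
pair of coefficients $v_\pm^\top C_bv_\pm$. This turns $\cM$ into a solver for
$\lfloor N/2\rfloor$ blocks of size two, with outputs of trace at most one. It is
accurate on programs with a feasible point as in Proposition~\ref{prop:gadget}, which
is all that we use. The value of $d$ at most doubles. By~\eqref{eq:ranges}, $s^*$
drops by at most a constant factor. So assume $n\ge2$.

Second, put $c_2=c_1/16$. Multiplying $\alpha$ by a constant changes $s^*$ by a
constant factor. So we may assume that $\alpha\le10^{-4}$ and that $\cM$ has accuracy
$c_2\alpha$.

Third, lowering $W$ and raising $\alpha$ only weaken the hypothesis on $\cM$. So assume
$W\le Nn$. If $\kappa^2>d$, lower $W$ (not below $2$) and then raise $\alpha$ (not above
$10^{-4}$) until $\kappa^2=d$ or neither can move. This keeps $s^*=d$. We now have
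$\kappa^2=O(d)$ in all cases, and hence $\kappa^2=O(nR)$.

\emph{Parameters.} We use $g=\min\{N,\lfloor W/2\rfloor\}$ gadgets. Put $w=W/N$ if $g=N$,
and $w=2$ otherwise. Then $2\le w\le n$ and $W/2\le gw\le W$. Put
$N_0=\lfloor N/g\rfloor$, $\kappa_0=\sqrt w/\alpha$, and
\[
  k=\min\{N_0,\lfloor\alpha^{-2}\rfloor\},\qquad
  r=\Big\lfloor\min\Big\{\frac n2,\frac1{\alpha^2k},\frac{\kappa_0}{\sqrt k}\Big\}\Big\rfloor\ge1 .
\]
Either $N_0=1$ or $w=2$. In both cases $k=\Theta(\min\{N_0,\kappa_0^2\})$, and
\[
  R/g=\Theta\big(\min\{N_0/\alpha^2,\sqrt{N_0}\,\kappa_0,\kappa_0^2\}\big)
  =O\big(\min\{\alpha^{-2},\kappa_0\sqrt k\}\big).
\]
Also $\kappa_0^2=O(d/g)=O(N_0n^2)$. This gives $\kappa_0^2=O(kn^2)$, that is,
$\kappa_0\sqrt k=O(kn)$. Hence $kr=\Omega(R/g)$. It follows that
$nkr=\Omega(\kappa^2/g)=\Omega(\kappa_0^2)$, so~\eqref{eq:gadget} holds. It also follows
that $gs_0=\Omega(\kappa\sqrt{nR})=\Omega(s^*)$.

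\emph{The program.} Place $g$ independent gadgets on disjoint groups of $k$ blocks.
Multiply each of their constraints by $g$, and repeat it
$\ell=\lfloor1/\epsilon\rfloor$ times. For each group $j$, add $\ell gM$ copies of the
\emph{mass constraint} $g\tr X^{(j)}\ge1$, where $X^{(j)}$ is the part of $X$ on that
group. The width is at most $gw\le W$. Since $gM\le d$, there are at most
$3d^2/\epsilon$ constraints. Except with probability $ge^{-L/3}\le c_2$, the average of
the gadgets' feasible points is feasible.

Let $X$ be the output of $\cM$. Let $\widehat X^{(j)}=X^{(j)}/\tr X^{(j)}$, defined
arbitrarily if the trace is zero. By group privacy, for $c_0$ small enough,
$\widehat X^{(j)}$ is a $(1,c_1/d)$-private function of the $j$th gadget. Let $Z$ count
the gadget constraints, before repetition, that are $\alpha$-violated by the
corresponding $\widehat X^{(j)}$. Proposition~\ref{prop:gadget} gives $\E Z\ge c_1gM$.

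We may assume that $s<\ell gM$ and $c_0\le c_2$. With probability at least $1-2c_2$, at
most $s$ constraints are $c_2\alpha$-violated, and then none of them is a mass
constraint. In that case every $\mu_j=g\tr X^{(j)}$ is at least $1-c_2\alpha$. Since
$\sum_j\mu_j\le g$, at most $2c_2g$ groups have $\mu_j>1+\alpha/2$. In the other groups,
a constraint $C$ counted by $Z$ has
\[
  g\ip C{X^{(j)}}<(1-\alpha)(1+\alpha/2)\le1-c_2\alpha ,
\]
so all $\ell$ of its copies are $c_2\alpha$-violated. Each gadget has at most $2M$
constraints. Therefore
\[
  c_1gM\le\E Z\le s/\ell+4c_2gM+4c_2gM .
\]
This gives $s\ge c_1\ell gM/2=\Omega(s^*/(\epsilon L^{10}))$.
\end{proof}

\section{Discussion}

We have determined, up to logarithmic factors, how many constraints a private solver
must violate in a program of the form~\eqref{eq:prog}. The bound depends on the block
structure and not only on the number of variables. For signed constraints, it shows
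that the $(\rho/\alpha)^2$ dependence of dense multiplicative weights is optimal for
LPs with enough variables. For SDPs, the right dependence is
$\sqrt n(\rho/\alpha)^{3/2}$.

One computational gap remains. When $\kappa^2>d$, our optimal algorithm takes
exponential time. In that range, Theorem~\ref{thm:acc} and~\cite{CZ} together give
$\tO(\min\{\kappa^2,d^{3/2}\}/\epsilon)$ violations in polynomial time. We have also not
tried to optimize the logarithmic factors. Finally, packing constraints enter our
theorems only as signed constraints. The square-root dependence on $W$ in
Lemma~\ref{lem:stab} uses the fact that a violated covering constraint has value below
one. Packing SDPs with the same dependence would need a further idea.

\end{document}
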